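\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Act}{\operatorname{Act}}
\newcommand{\Clop}{\operatorname{Clop}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\title[A short proof of the Medvedev obstruction to the STRP]{A short proof of the Medvedev obstruction to the strong topological Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Carrasco-Vargas's theorem that, on a recursively presented group with the strong topological Rokhlin property, every nonempty subshift of finite type has zero Medvedev degree. The argument combines the Baire category theorem with G\"odel's completeness theorem, and uses no earlier result on generic actions or effective subshifts.
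\end{abstract}
\maketitle

\section{Introduction}
The actions of a countable group by homeomorphisms of the Cantor space form a Polish space, which is divided into conjugacy classes. The group has the strong topological Rokhlin property (STRP) if one of these classes is comeager.

It is not known in general which groups have this property. It holds for $\Z$ by a theorem of Kechris and Rosendal \cite{KR}, and for finitely generated free groups by one of Kwiatkowska \cite{Kw}, while Hochman \cite{Ho} showed that it fails for $\Z^d$ when $d\geq 2$. Doucha \cite{Do} extended the positive results to free products of finitely many finite or cyclic groups, and the negative one to finitely generated nilpotent groups that are not virtually cyclic.

Computability entered the subject through Hochman's proof. He uses a specially built sofic subshift which, among other features, has nonzero Medvedev degree. This means that no algorithm produces any of its configurations. Carrasco-Vargas found that for a subshift of finite type (SFT) this feature alone is an obstruction. Our purpose is to give a simpler proof of his result \cite[Theorem 1.1]{CV}.

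\begin{theorem}[Carrasco-Vargas]\label{main}
Let $G$ be a recursively presented group. If some nonempty SFT on $G$ has nonzero Medvedev degree, then $G$ does not have the STRP.
\end{theorem}

Such SFTs exist on $\Z^2$ by the work of Hanf and Myers \cite{Ha,My}. For many further examples see \cite{BC,CV}, and for cocompact Fuchsian groups also \cite{BCT}.

The only proof known to us is the original one. It starts from Doucha's characterization of the STRP by the density of projectively isolated subshifts \cite[Theorem A]{Do}. It then shows that these subshifts have decidable language, by forbidding patterns in an SFT cover and proving that the resulting subshifts are uniformly effective. Finally it obtains a computable configuration from a result on computable metric spaces.

We keep the plan of deducing computability from isolation, but carry it out in the space of actions, where none of those tools is needed. Fix a clopen partition of the Cantor space, and attach to each action the language of its itineraries. A conjugacy class gives rise to only countably many languages. So if some class is comeager, the language is constant on some basic open set. The actions in a basic open set are, up to isomorphism, the countable models of a recursively enumerable list of axioms. We can therefore enumerate the language by listing proofs, and an enumeration suffices to build a configuration one symbol at a time. The only outside results used are the theorems of Baire, Brouwer, Stone and G\"odel.

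These ideas have predecessors. The category step follows the approach of Hochman \cite{Ho} and Doucha \cite{Do}, and amounts to a weak form of one implication in Doucha's characterization. Cantor actions are treated as countable Boolean algebras with automorphisms in \cite{KR}, and Doucha, Melleray and Tsankov \cite{DMT} develop the model theory of this viewpoint. Listing proofs is the classical way to show that a complete recursively axiomatized theory is decidable, and Jeandel \cite{Je} explains the analogy between that fact and results on groups and subshifts. The closest model for our argument as a whole is Macintyre's proof \cite{Ma} that a finitely generated group which embeds in every nontrivial algebraically closed group has solvable word problem. What we add is the observation that this mechanism applies directly to open sets of Cantor actions (Proposition \ref{enumerable}).

\section{Preliminaries}
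\subsection{Finitely generated groups}
As in \cite{CV}, the group $G$ comes with a finite symmetric generating set $S$, and $\underline w\in G$ is the element represented by a word $w\in S^*$. We call $w$ a relator if $\underline w=1_G$. The group is recursively presented if its set of relators is recursively enumerable.

\subsection{Subshifts}
Let $\A$ be a finite alphabet. The group acts on configurations $x\in\A^G$ by the translations $gx(h)=x(g^{-1}h)$. By a pattern we mean a map $p\colon F\to\A$ whose support $F$ is a finite subset of $S^*$. A configuration $x$ matches $p$ if $x(\underline w)=p(w)$ for all $w\in F$. A nonempty set $X\subset\A^G$ is an SFT if there is a finite set $\mathcal F$ of forbidden patterns such that $x\in X$ exactly when no translate of $x$ matches a member of $\mathcal F$.

\subsection{The space of actions}
Let $C$ be the Cantor space. By Brouwer's theorem, every nonempty compact metrizable zero-dimensional space without isolated points is homeomorphic to $C$. The clopen subsets of $C$ form a countable atomless Boolean algebra $\Clop(C)$; we always require $0\neq1$ in a Boolean algebra. Stone duality identifies the automorphisms of $\Clop(C)$ with the homeomorphisms of $C$, and turns Brouwer's theorem into the statement that all countable atomless Boolean algebras are isomorphic. See \cite{GH} for these facts.

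\begin{remark}\label{extension}
Every embedding of a finite subalgebra $D\subset\Clop(C)$ into a countable atomless Boolean algebra $M$ extends to an isomorphism $\Clop(C)\to M$. Indeed, the algebra below an atom of $D$ and the algebra below its image are both countable and atomless. Choose an isomorphism between them for each atom, and take the product.
\end{remark}

We write $\Act(G)$ for the set of homomorphisms $G\to\Homeo(C)$. It is a closed subset of $\Homeo(C)^G$, where $\Homeo(C)$ has the uniform topology, and so it is a Polish space. Uniform convergence in $\Homeo(C)$ is the same as pointwise convergence on the discrete set $\Clop(C)$. Hence $\Act(G)$ has a basis consisting of the sets
\begin{equation}\label{basic}
\{\alpha\in\Act(G) : \alpha(\underline{u_i})E_i=E_i' \text{ for } i=1,\dots,k\},
\end{equation}
where $u_i\in S^*$ and $E_i,E_i'\in\Clop(C)$.

A partition will be a family $P=(P_a)_{a\in\A}$ of disjoint clopen sets, possibly empty, whose union is $C$. There are only countably many partitions. Given $\alpha\in\Act(G)$, the $(\alpha,P)$-itinerary of a point $c\in C$ is the configuration $x$ such that $c\in\alpha(g)P_{x(g)}$ for all $g\in G$. Its translate $gx$ is the itinerary of $\alpha(g)c$. The patterns matched by some itinerary form the language
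\begin{equation}\label{language}
\Le(\alpha,P)=\Bigl\{p\colon F\to\A \ :\ \bigcap_{w\in F}\alpha(\underline w)P_{p(w)}\neq\emptyset\Bigr\}.
\end{equation}

\begin{remark}\label{clopen}
For fixed $p$ and $P$, the set $\{\alpha : p\in\Le(\alpha,P)\}$ is clopen. This is because each of the finitely many sets $\alpha(\underline w)P_{p(w)}$ is a locally constant function of $\alpha$.
\end{remark}

\subsection{Computability}
A configuration $x$ is computable if $w\mapsto x(\underline w)$ is a computable map $S^*\to\A$. The zero Medvedev degree consists of the sets that have a computable element. Thus an SFT has nonzero degree precisely when it contains no computable configuration \cite[\S 3]{BC}, and the reader may take this as the definition.

We use G\"odel's completeness theorem in the following form \cite[\S\S 2.5--2.6]{En}. Let $T$ be a set of first-order sentences in a finite signature. Then a sentence is provable from $T$ if and only if it is true in every at most countable model of $T$. If $T$ is recursively enumerable, then so is the set of these sentences, since we can list all proofs from $T$.

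\section{Proof of Theorem \ref{main}}
\begin{proposition}\label{enumerable}
Let $G$ be recursively presented and let $P$ be a partition. If $\Le(\alpha,P)$ is the same set $L$ for all $\alpha$ in a nonempty open set $U\subset\Act(G)$, then $L$ is recursively enumerable.
\end{proposition}
\begin{proof}
We may assume that $U$ has the form \eqref{basic}. Let $D$ be the finite subalgebra of $\Clop(C)$ generated by the sets $E_i$, $E_i'$ and $P_a$. Add to the signature of Boolean algebras a constant for each element of $D$ and a unary function symbol for each $s\in S$. For a word $w=s_1\cdots s_n$, write $w(z)$ for the term $s_1(\cdots s_n(z)\cdots)$. Let $T$ consist of the following axioms.
\begin{itemize}
\item[(a)] The structure is an atomless Boolean algebra. The constants are distinct and obey the tables of the Boolean operations of $D$.
\item[(b)] Each $s\in S$ is an automorphism of the Boolean algebra, and $\forall z\ w(z)=z$ for each relator $w$.
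\item[(c)] $u_i(E_i)=E_i'$ for $i=1,\dots,k$.
\end{itemize}
Since $G$ is recursively presented, $T$ is recursively enumerable.

Each $\alpha\in U$ makes $\Clop(C)$ a model of $T$, with $s$ interpreted as $\alpha(s)$ and each constant naming itself. Up to isomorphism, every countable model arises in this way. Indeed, by (a) and Remark \ref{extension} we may assume that its Boolean algebra is $\Clop(C)$ and that each constant names itself. Then (b) says that the function symbols define an action of $G$, and (c) says that this action lies in $U$.

Given a pattern $p\colon F\to\A$, we can compute the sentence
\[\sigma_p\colon\qquad \bigcap_{w\in F}w(P_{p(w)})\neq\emptyset.\]
By \eqref{language}, it is true in the model given by $\alpha\in U$ exactly when $p\in\Le(\alpha,P)=L$. As $U$ is nonempty, it follows that $p\in L$ if and only if $\sigma_p$ is true in all countable models of $T$. By the completeness theorem this condition is recursively enumerable.
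\end{proof}

The next step is the usual way of computing a branch through a tree with no leaves.

\begin{proposition}\label{greedy}
If $\Le(\alpha,P)$ is recursively enumerable, then some $(\alpha,P)$-itinerary is computable.
\end{proposition}
\begin{proof}
List $S^*$ computably and without repetition as $w_1,w_2,\dots$. We compute patterns $p_n\in\Le(\alpha,P)$ with support $\{w_1,\dots,w_n\}$, starting from the empty pattern $p_0$. The sets $\alpha(\underline{w_{n+1}})P_a$, $a\in\A$, cover $C$, so some extension of $p_n$ to $\{w_1,\dots,w_{n+1}\}$ belongs to $\Le(\alpha,P)$. Let $p_{n+1}$ be the first such extension in a fixed computable enumeration of $\Le(\alpha,P)$.

The intersections in \eqref{language} corresponding to the $p_n$ are nonempty, compact and decreasing, so they have a common point. Its itinerary $x$ satisfies $x(\underline{w_n})=p_n(w_n)$ for all $n\geq1$, and is therefore computable.
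\end{proof}

\begin{proposition}\label{trap}
For every SFT $X\subset\A^G$ there are a partition $P$ and a nonempty clopen set $V\subset\Act(G)$ such that, for each $\alpha\in V$, all $(\alpha,P)$-itineraries belong to $X$.
\end{proposition}
\begin{proof}
By Brouwer's theorem we may take $X\times C$ as our copy of the Cantor space. Put $P_a=\{(x,c) : x(1_G)=a\}$. Let $\mathcal F$ be a finite set of forbidden patterns for $X$, and let
\[V=\{\alpha\in\Act(G) : \Le(\alpha,P)\cap\mathcal F=\emptyset\}.\]
This set is clopen by Remark \ref{clopen}. It contains the action $g(x,c)=(gx,c)$, for which the itinerary of $(x,c)$ is $x$. If $\alpha\in V$, then no itinerary matches a member of $\mathcal F$. Since translates of itineraries are itineraries, they all belong to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be an SFT with no computable configuration, and take $P$ and $V$ from Proposition \ref{trap}. Fix any $\gamma\in\Act(G)$, and for each partition $Q$ put
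\[K_Q=\{\alpha\in V : \Le(\alpha,P)=\Le(\gamma,Q)\}.\]
This set is closed by Remark \ref{clopen}. It has empty interior: if $\alpha$ were an interior point, Propositions \ref{enumerable} and \ref{greedy} would give a computable $(\alpha,P)$-itinerary, and it would belong to $X$.

For $h\in\Homeo(C)$ we have $\Le(h\gamma h^{-1},P)=\Le(\gamma,h^{-1}P)$ by \eqref{language}. Hence the conjugates of $\gamma$ that lie in $V$ are covered by the countably many nowhere dense sets $K_Q$. The conjugacy class of $\gamma$ thus meets the nonempty open set $V$ in a meager set, and by the Baire category theorem it is not comeager.
\end{proof}

\section{Further remarks and questions}
The completeness theorem serves only as a compactness principle. To make this explicit, we show how to prove Proposition \ref{enumerable} without it. Doing so leads to a version of the test devised by Carrasco-Vargas in \cite[Proposition 3.1]{CV}.

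\begin{remark}
Keep the notation from the proof of Proposition \ref{enumerable}, and let $\B$ be the partition of $C$ into the atoms of $D$. For a pattern $p\colon F\to\A$, let $Y_p$ be the set of $y\in\B^G$ such that, for all $g\in G$,
\begin{itemize}
\item $y(g\underline{u_i})\subset E_i$ if and only if $y(g)\subset E_i'$, for $i=1,\dots,k$;
\item $y(g\underline w)\not\subset P_{p(w)}$ for some $w\in F$.
\end{itemize}
Then $p\notin L$ if and only if every $b\in\B$ equals $y(1_G)$ for some $y\in Y_p$. For the forward implication, take the $(\alpha,\B)$-itineraries of any $\alpha\in U$. For the converse, identify $Y_p\times C$ with $C$ so that $\{y\in Y_p : y(1_G)=b\}\times C$ becomes $b$. The shift on the first coordinate becomes an action $\alpha$. The first condition gives $\alpha\in U$, and the second gives $p\notin\Le(\alpha,P)=L$.

Now regard $y$ as a function on $S^*$ with $y(u)=y(v)$ whenever $\underline u=\underline v$. From $p$ and $b$ we can enumerate constraints, each on finitely many coordinates, which together say that $y\in Y_p$ and $y(1_G)=b$. By compactness, $p\in L$ exactly when, for some $b$, finitely many of these constraints are contradictory. This is a recursively enumerable condition.
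\end{remark}

Finiteness of $S$ is not essential. The completeness theorem also holds for computable infinite signatures, so the proof applies to any group with a sequence of generators whose relators are recursively enumerable. It also gives the following statement, which makes no assumption on the presentation.

\begin{proposition}\label{relative}
Let $G$ be a finitely generated group with the STRP, and let $O$ be an oracle relative to which the relators of $G$ are recursively enumerable. Then the $O$-computable configurations are dense in every SFT on $G$.
\end{proposition}
\begin{proof}
Let $q$ be a pattern with support $\{w_1,\dots,w_n\}$ that is matched by a configuration of the SFT $X$. Add the condition $q\in\Le(\alpha,P)$ to the definition of $V$, which remains clopen and nonempty. If $\gamma$ has a comeager conjugacy class, then some $K_Q$ has an interior point $\alpha$. The axioms $T$ in Proposition \ref{enumerable} are now recursively enumerable relative to $O$, and hence so is $\Le(\alpha,P)$. Starting the construction of Proposition \ref{greedy} at $p_n=q$, we obtain an $O$-computable configuration of $X$ that matches $q$.
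\end{proof}

Taking the word problem as an oracle was suggested in \cite[\S 4]{CV}, as a way to approach direct products of two arbitrary infinite finitely generated groups. Proposition \ref{relative} provides the criterion for that approach, but we do not construct the SFTs it would require. We also do not know whether the density statement rules out the STRP for any recursively presented group not covered by Theorem \ref{main}.

\begin{question}
Suppose that every SFT on a recursively presented group $G$ contains a computable configuration. Must the computable configurations be dense in every SFT on $G$?
\end{question}

\end{document}
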